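# Multi-Stage Bipartite Matching with Advice: Safe States and the Robustness-Consistency Frontier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Ma (2022) found the optimal tradeoff between robustness $R$ and consistency $C$ for two-stage bipartite matching with advice. For $K\ge3$ stages and for online arrivals, the best known tradeoff is due to Lindermayr, Megow, and Paul (2026). We characterize the states from which robustness $R$ can still be guaranteed. For every $K$ and $R$, this gives a Pareto-optimal algorithm when the information is a point or distributional prediction. It also gives a variational formula for the frontier, which we show is the frontier for black-box advice as well. For black-box advice we give explicit algorithms that strictly improve on Lindermayr et al. for every $K\ge3$ and every interior value of $R$. As $R\to0$ we achieve $1-C=(1+o(1))R^2/4$, which is optimal. We also improve the known upper bounds. We do not obtain a closed form for the frontier.

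## 1. Introduction

A platform that assigns demand to supply usually has a forecast, and it rarely knows how good that forecast is. Algorithms that use such information are judged by two measures:

1. **Consistency:** performance compared with trusting the information.
2. **Robustness:** performance compared with the hindsight optimum, whatever the information says.

Jin and Ma (2022) determined the tradeoff for vertex-weighted matching and fractional Adwords when demand arrives in two batches. The frontier is $\sqrt{1-R}+\sqrt{1-C}=1$. We study the same question for any number of batches.

### 1.1 Problem Definition

Supply nodes are known in advance, and demand nodes arrive in $K$ stages. Each batch must be allocated, fractionally and irrevocably, before the next is seen. We write $K=\infty$ when the number of stages is unknown. The information takes one of two forms:

- **A prediction** is a distribution over finitely many instances, given at the start. A point prediction is the case of a single instance.
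- **Advice** is a suggested allocation of each batch, given when the batch arrives. It may come from any black box.

The largest possible robustness is $R_K=1-(1-1/K)^K$, with $R_\infty=1-1/e$ (Feng and Niazadeh 2025, Karp et al. 1990). For $R\le R_K$, put
$$\ell=K\bigl(1-(1-R)^{1/K}\bigr),\qquad\text{or}\quad \ell=-\ln(1-R)\ \text{ if }K=\infty. \tag{1}$$
Lindermayr et al. (2026) achieve consistency $1-(\ell-R)$ with advice. Their curve is optimal for $K=2$. For general $K$, the best known upper bound has been the two-stage curve.

### 1.2 Algorithms and Theoretical Results

**The frontier.** We show that the robustness requirement over all possible futures is equivalent, in large markets, to one concave inequality on the current state. Maximizing the predicted value subject to this inequality is Pareto-optimal for every $K$ and $R$, in the unweighted, vertex-weighted and Adwords settings. The resulting frontier $C_K^*(R)$ is the same for predictions and for advice (Theorem 1).

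**Explicit tradeoffs.** For vertex-weighted matching and Adwords with fractional advice, we prove the following.

- For $3\le K\le\infty$ and $0<R<R_K$, consistency $1-(\ell-R)/(1+\epsilon_K)$ is achievable for an explicit $\epsilon_K>0$ (Theorem 2). For finite $K\ge3$, the curve of Lindermayr et al. is therefore optimal only at its two endpoints (see Proposition 2).
- Online, giving up $\delta$ of the robustness $1-1/e$ buys $\Omega(\sqrt\delta)$ consistency (Corollary 1). The previous gain was $O(\delta)$.
- Uniformly in $K$, we have $1-C_K^*(R)=R^2/4+O(R^{5/2})$ (Theorem 3). The previous loss was about $\frac{K-1}{2K}R^2$, which online is twice the truth.
- For every $K\ge3$ and $R>0$, the frontier lies strictly below the two-stage curve (Theorem 4 and Corollary 2).

The table gives bounds on $C^*_\infty(R)$.

| $R$ | 0.3 | 0.5 | 0.6 | 0.625 |
|---|---|---|---|---|
| Lower bound, Lindermayr et al. | 0.943 | 0.806 | 0.683 | 0.644 |
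| Lower bound, Theorem 2 | 0.946 | 0.835 | 0.719 | 0.667 |
| Upper bound, Corollary 2 | 0.971 | 0.893 | 0.792 | 0.730 |
| Upper bound, Jin and Ma | 0.974 | 0.915 | 0.865 | 0.850 |

**Key algorithmic idea.** The algorithms of Jin and Ma and of Lindermayr et al. are certified by dual variables that are fixed when a demand node arrives. Our potentials instead minimize over all hindsight allocations of the demand seen so far. They can therefore detect when new demand does not raise the optimum and needs no hedging.

**Proof techniques.** By the minimax theorem, we may assume that the hindsight allocation of the current batch is known. We answer it with a convex combination of that allocation and the advice. This reduces each analysis to an inequality about one supply node.

**What remains open.** The formula for $C_K^*$ is an infimum over predictions, and we cannot evaluate it in closed form for $K\ge3$. With predictions, the optimal algorithm is explicit. With black-box advice, we prove only that an optimal algorithm exists, and our explicit algorithms leave the gaps shown in the table.

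**Organization of paper.** Section 2 fixes notation and Section 3 settles the edge-weighted setting. Sections 4 and 5 characterize the frontier. Section 6 gives the algorithm for advice, Section 7 analyzes it, and Section 8 proves the upper bounds.

### 1.3 Further Related Work

**Online matching with advice.** This line of work begins with Mahdian et al. (2012) and was extended by Spaeh and Ene (2023). Choo et al. (2025) beat the coin-flip baseline online, and Lindermayr et al. improved their weighted tradeoff. Choo et al. also give a separate algorithm for unweighted graphs, with which we do not compare, and a numerically computed upper bound, which the table omits.

**Multi-stage matching.** The two-stage model is due to Feng et al. (2021). The polynomials $h_n$ below, and the nested instances that make them tight, come from Feng and Niazadeh (2025). Lindermayr et al. use these polynomials as safety curves for individual nodes, which gives a sufficient condition for robustness. Our condition aggregates over nodes and is also necessary.

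**Other connections.** Our use of the minimax theorem follows approachability (Blackwell 1956). Angelopoulos and Simon (2025) study Pareto-optimal algorithms with distributional predictions for online bidding.

## 2. Notation

Supply node $j\in S$ has budget $w_j>0$, and demand node $i$ bids $b_{ij}\ge0$ on $j$. This is fractional *Adwords*. The *vertex-weighted* setting has $b_{ij}\in\{0,w_j\}$, and the *unweighted* setting also has $w_j=1$.

An allocation of batch $t$ is a matrix $\xi\ge0$ with $\sum_j\xi_{ij}\le1$. It adds *load* $y_j=\sum_i b_{ij}\xi_{ij}/w_j$ to $j$. The possible vectors $y$ form a polytope $P_t$ containing $0$.

Write $x_j$ for the cumulative load and $\bar x_j=\min\{x_j,1\}$. The algorithm earns $\mathsf{ALG}=\sum_jw_j\bar x_j$. We allow loads above 1 because the excess can be discarded as it arises. The hindsight allocations of the first $t$ batches form the polytope
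$$O_t=(P_1+\dots+P_t)\cap[0,1]^S,$$
and $\mathsf{OPT}$ is the maximum of $\sum_jw_jo_j$ over the final $O_t$. Every point of $O_t$ can be written as $o+d$ with $o\in O_{t-1}$ and $d\in P_t$.

Advice is a sequence $a^t\in P_t$ with $\sum_ta^t\le1$, and $\mathsf{ADVICE}=\sum_{t,j}w_ja_j^t$. This includes the convention that the last batch is advised optimally, since the algorithm can compute that advice itself. With advice, $K=\infty$ is equivalent to one-by-one arrivals, because a batch can be processed sequentially.

A prediction $\mathcal T$ is viewed as the tree of prefixes of its instances, padded with empty stages if needed. A *policy* chooses an allocation at each prefix. Let $V(\mathcal T)$ be the largest expected value of a policy.

**Definition 1.** An algorithm is *$R$-robust* if $\mathbb E[\mathsf{ALG}]\ge R\cdot\mathsf{OPT}$ for every instance and all information. With advice, it is *$C$-consistent* if $\mathbb E[\mathsf{ALG}]\ge C\cdot\mathsf{ADVICE}$ always. With predictions, it is *$C$-consistent* if $\mathbb E[\mathsf{ALG}]\ge C\cdot V(\mathcal T)$ whenever the instance is drawn from the prediction $\mathcal T$.

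We use the minimax theorem in the following form (Sion 1958). Let a continuous function on a product of two compact convex sets be concave in the first argument and convex in the second. Then its max-min equals its min-max.

## 3. Warmup: The Edge-Weighted Setting

With arbitrary edge weights, Jin and Ma showed that a coin flip is optimal for two stages. Lindermayr et al. ask whether this persists for more stages. It does.

**Proposition 1.** *For $K$-stage edge-weighted matching with advice and finite $K$, the pair $(R,C)$ is achievable if and only if $R\le1/K$ and $C\le1-(K-1)R$.*

*Proof.* With probability $1-KR$, follow the advice. For each $t$, with probability $R$, take a maximum-weight matching in stage $t$ and nothing else. These $K$ matchings have total weight at least $\mathsf{OPT}\ge\mathsf{ADVICE}$, which gives both guarantees.

Conversely, take one supply node, and let stage $t$ bring one edge of weight $M^t$. The advice takes the first edge. Let $x_t$ be the expected amount taken in stage $t$. All later stages may be empty, so $x_1\ge C$ and $x_t\ge R-1/M$ for every $t$. Now use $\sum_tx_t\le1$ and let $M\to\infty$. ∎

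## 4. Preliminaries: Safe States

For $n\ge1$ and $s\in[0,1]$, let $h_n(s)=1-(1-s/n)^n$. Let $h_\infty(s)=1-e^{-s}$, with the convention $\infty-t=\infty$. These functions are concave and increasing in $s$, at most $s$, and nonincreasing in $n$. Note that $R_K=h_K(1)$, and that (1) says $h_K(\ell)=R$.

Fix $R\in[0,R_K]$. Put $\rho_n=\min\{R,h_n\}$ for $n\ge1$, and $\rho_0\equiv R$. For a capacity $k\in[0,1]$, define
$$F_n^k(x,o)=\min\{x,k\}-R+(1-o)\,\rho_n\bigl((k-x)^+\bigr),\qquad F_n=F_n^1.$$
This function is concave and nondecreasing in $x\ge0$, affine in $o\in[0,1]$, and at most $\bar x-Ro$. For $n\ge1$ it is also at most $k-R$.

**Lemma 1.**

(a) *If $2\le n\le\infty$, $0\le d\le m\le1$ and $d\le s\le1$, then $d+(m-d)h_{n-1}(s-d)\ge m\,h_n(s)$. For $n=\infty$, the condition $s\le1$ is not needed.*

(b) *If $n\ge1$, $o,d\ge0$ and $o+d\le1$, then $F^k_{n-1}(x+d,o+d)\ge F_n^k(x,o)$.*

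*Proof.* (a) The claim is that $(m-d)(1-h_{n-1}(s-d))\le m(1-h_n(s))$. We have $m-d\le m(1-d)$, and the AM-GM inequality gives
$$(1-d)\Bigl(1-\frac{s-d}{n-1}\Bigr)^{n-1}\le\Bigl(1-\frac sn\Bigr)^n.$$
For $n=\infty$, use $(1-d)e^d\le1$ instead.

(b) With $s=(k-x)^+$ and $m=1-o$, we need
$$\min\{d,s\}+(m-d)\rho_{n-1}((s-d)^+)\ge m\rho_n(s).$$
If $d\ge s$, this follows from $\rho_n(s)\le s$. If $d<s$ and $\rho_{n-1}(s-d)=R$, the left side is at least $mR$. Otherwise apply (a). ∎

**Definition 2.** The load vector $x$ after stage $t$ is *safe* if
$$\Psi_t(x):=\min_{o\in O_t}\sum_jw_jF_{K-t}(x_j,o_j)\ge0.$$

The function $\Psi_t$ is concave, and evaluating it takes one linear program. The initial state is safe because $R\le R_K$. A safe state has $\mathsf{ALG}\ge R\cdot\mathsf{OPT}$ on the batches seen so far. The next two lemmas show that safety can be maintained, and that it must be.

**Lemma 2.** *If $x$ is safe after stage $t-1$, then for every batch there is $y\in P_t$ such that $x+y$ is safe.*

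*Proof.* By the minimax theorem, we may choose $y$ after seeing the point $o+d\in O_t$. Take $y=d$ and apply Lemma 1(b). ∎

The *$N$-fold blow-up* of an instance replaces every node by $N$ copies. Each copy of $i$ bids $b_{ij}$ on each copy of $j$.

**Lemma 3.** *Run an $R$-robust algorithm, with any information, on the $N$-fold blow-up of the first $t$ stages of an instance, discarding excess load. Let $x_j$ be the expected average load of the copies of $j$. Then $\Psi_t(x)\ge-o(1)$ as $N\to\infty$.*

*Proof.* Fix $o\in O_t$ and let $n=K-t$. For $n=0$ the claim is robustness itself. Suppose $1\le n<\infty$. We continue the instance by attacking each $j$ with $h_n(1-x_j)<R$.

Order the copies of $j$ uniformly at random. Put $M=\lfloor(1-o_j)N\rfloor$ and $q=1-(1-x_j)/n$. For $k\le n$, let $U_k$ consist of the first $\lfloor Mq^{k-1}\rfloor$ copies, and let $U_{n+1}=\emptyset$. In stage $t+k$, exactly $|U_k|-|U_{k+1}|$ demand nodes arrive, each bidding $w_j$ on all of $U_k$.

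In hindsight, this demand fills $U_1$, and the other copies absorb load $o_jN$ from the first $t$ stages. So the attack adds $w_jM$ to a solution of value $N\sum_jw_jo_j$.

For $k<n$, let $f_k\le(1-q)|U_k|+1$ be the expected load that the algorithm adds to $U_k$ in stage $t+k$. At that time, $U_n$ is a uniformly random subset of $U_k$. In the last stage the algorithm can at best fill $U_n$. Since $1-x_j=n(1-q)$, its expected total added load is at most
$$|U_n|(1-x_j)+\sum_{k<n}f_k\Bigl(1-\frac{|U_n|}{|U_k|}\Bigr)\le(1-q)\sum_{k\le n}|U_k|+n\le M\,h_n(1-x_j)+n.$$
Terms with $U_k=\emptyset$ are omitted from the first sum. Robustness, divided by $N$, now gives
$$\sum_jw_j\Bigl[x_j-Ro_j-(1-o_j)\bigl(R-h_n(1-x_j)\bigr)^+\Bigr]\ge-\frac{n+1}{N}\sum_jw_j.$$
The bracket equals $F_n(x_j,o_j)$. For $K=\infty$, take $n=\lceil\sqrt N\rceil$ and use that $h_n\to h_\infty$ uniformly on $[0,1]$. ∎

The blow-up and the attack both stay within each of the three settings.

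## 5. A Pareto-Optimal Algorithm with Predictions

> **Algorithm 1.** Input: $R$ and a prediction $\mathcal T$.
> 1. Among the policies that are safe at every prefix of $\mathcal T$, find one of largest expected value. Call this value $\mathsf{CP}(\mathcal T)$.
> 2. Follow this policy while the input agrees with a prefix of $\mathcal T$.
> 3. Afterwards, choose any allocations that keep the state safe.

Steps 1 and 3 are feasible by Lemma 2. After dualizing the linear programs inside $\Psi_t$, Step 1 is a convex program of size polynomial in the size of $\mathcal T$.

**Theorem 1.** *Fix the unweighted, vertex-weighted or Adwords setting, $2\le K\le\infty$, and $R\in[0,R_K]$. Let*
$$C_K^*(R)=\inf_{\mathcal T:\,V(\mathcal T)>0}\ \frac{\mathsf{CP}(\mathcal T)}{V(\mathcal T)}.$$

1. *Algorithm 1 is $R$-robust and $C_K^*(R)$-consistent.*
2. *No $R$-robust algorithm, even a randomized one, has larger consistency, with predictions or with advice.*
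3. *Some $R$-robust algorithm with advice is $C_K^*(R)$-consistent.*

*Proof.* Part 1 holds because Algorithm 1 is always safe and earns $\mathsf{CP}(\mathcal T)$ in expectation on $\mathcal T$.

*Part 2.* An algorithm with advice gives an algorithm with predictions that has the same guarantees: feed it an optimal policy for $\mathcal T$ as advice, and zero advice off the tree. So consider an $R$-robust, $C$-consistent algorithm with predictions.

Run it on the $N$-fold blow-up of $\mathcal T$, whose best policy has value at least $N\cdot V(\mathcal T)$. Average its allocations over the copies and over its randomness. This gives a policy for $\mathcal T$ of expected value at least $C\cdot V(\mathcal T)$. By Lemma 3, this policy has $\Psi_t\ge-o(1)$ at every prefix. A limit point of these policies is safe, so $\mathsf{CP}(\mathcal T)\ge C\cdot V(\mathcal T)$.

*Part 3.* Write $C^*=C_K^*(R)$. A deterministic algorithm chooses a point of a compact polytope for each history of batches and advice. Safety at a history is a closed condition, and so is $\mathsf{ALG}\ge C^*\cdot\mathsf{ADVICE}$ on an instance. By Tychonoff's theorem, it suffices to satisfy these conditions on a finite family of instances with advice. We may assume that they have the same supply nodes.

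The policies that are safe on all histories of this family form a nonempty compact convex set. By the minimax theorem, it suffices to treat one distribution over the family and find a safe policy with $\mathbb E[\mathsf{ALG}]\ge C^*\,\mathbb E[\mathsf{ADVICE}]$.

Add isolated demand nodes to the batches so that distinct histories have distinct graphs. The distribution is then a prediction $\mathcal T$, and following the advice is a policy for it. Hence $\mathsf{CP}(\mathcal T)\ge C^*V(\mathcal T)\ge C^*\,\mathbb E[\mathsf{ADVICE}]$. ∎

From now on we consider the vertex-weighted and Adwords settings. We prove lower bounds for Adwords and upper bounds for vertex-weighted matching, so all bounds hold for both.

## 6. Algorithm for Black-Box Advice

**Making the advice integral.** We cut supply nodes into pieces. Each piece has the bids of its parent, its own budget and load, and a flag $a\in\{0,1\}$. Initially each node is one unflagged piece. When the advice spends $w_ja_j^t$ on $j$, we cut a piece with that budget from the unflagged piece of $j$ and flag it. Both parts keep their current load.

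Cutting does not change $\mathsf{OPT}$, and the value earned on the pieces is at most the true value. We therefore treat pieces as nodes. Then $\mathsf{ADVICE}=\sum_jw_ja_j$, and the indicator vector $u$ of the nodes flagged in stage $t$ lies in $P_t$.

**Potentials.** A *potential* is given by functions $f_n(x,a,o)$ that are continuous, concave and nondecreasing in $x$, and affine in $o$. Its value after stage $t$ is
$$\min_{o\in O_t}\sum_jw_jf_{K-t}(x_j,a_j,o_j).$$
Cutting a node does not change this value, since $f_n$ is affine in $o$.

> **Algorithm 2.** Input: a list of potentials. In each stage, cut and flag the nodes as above. Then choose any $y\in P_t$ that leaves every potential on the list nonnegative.

Each stage is a convex feasibility problem. We use the following criterion to show that it has a solution.

**Definition 3.** Potentials $f$ and $g$ are *compatible* if for every $\mu>0$ there are $\kappa,z_1,z_2\ge0$, with sum at most 1, such that
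$$f_{n-1}(x',a+u,o_1+d_1)+\mu\,g_{n-1}(x',a+u,o_2+d_2)\ \ge\ f_n(x,a,o_1)+\mu\,g_n(x,a,o_2), \tag{2}$$
where $x'=x+\kappa u+z_1d_1+z_2d_2$. This must hold for every possible number $n\ge1$ of remaining stages, all $x\ge0$, all $a,u\in\{0,1\}$ with $a+u\le1$, and all $o_i,d_i\ge0$ with $o_i+d_i\le1$.

**Lemma 4.** *If $f$ and $g$ are compatible, then in every stage some $y\in P_t$ decreases neither potential.*

*Proof.* Let an opponent choose $\theta\in[0,1]$ and $p^1,p^2\in O_t$. The payoff is $\theta$ times the change in the first potential plus $1-\theta$ times the change in the second, where the new values are evaluated at $p^1$ and $p^2$. This payoff is concave in $y$. It is linear in $(\theta,\theta p^1,(1-\theta)p^2)$, which ranges over a compact convex set.

By the minimax theorem, it suffices to reach a nonnegative payoff against each fixed choice. By continuity, we may assume $0<\theta<1$. Write $p^i=o^i+d^i$ with $o^i\in O_{t-1}$ and $d^i\in P_t$. Put $\mu=(1-\theta)/\theta$, and take $y=\kappa u+z_1d^1+z_2d^2\in P_t$. Now sum (2) over the nodes with weights $w_j$. ∎

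## 7. Analysis for Black-Box Advice

### 7.1 An Improved Tradeoff over the Whole Range

Let $\ell$ be as in (1). Define $\epsilon_K=\frac4{27}\ell^2(1-\ell)$ for finite $K$, and
$$\epsilon_\infty=\min\Bigl\{\ell-R,\ \inf_{0<y<1}\frac{\ell-R-y(\ell-1+e^{-y})}{y(1-y)}\Bigr\}.$$

**Theorem 2.** *Let $3\le K\le\infty$ and $0<R<R_K$. Then $\epsilon_K>0$, and Algorithm 2 with the potentials (3) is $R$-robust and $C$-consistent for*
$$C=1-\frac{\ell-R}{1+\epsilon_K}.$$

Write $\epsilon=\epsilon_K$ and $A=1/(1+\epsilon)$. The potentials are
$$\begin{aligned}f^{\rm con}_n(x,0,o)&=A\,F_n^\ell(x,0),&\quad f_n^{\rm con}(x,1,o)&=\bar x-C,\\ f^{\rm rob}_n(x,0,o)&=F_n^\ell(x,o),&\quad f_n^{\rm rob}(x,1,o)&=F_n(x,o).\end{aligned}\tag{3}$$
Thus an unflagged node holds back capacity $1-\ell$ in case it is advised later. Setting $\epsilon=0$ would give the curve of Lindermayr et al. The improvement comes from the following slack, which is absent when $K=2$.

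**Claim 1.** *We have $0<\epsilon\le\ell-R$. Moreover, let $2\le n\le K$, with $n=\infty$ if $K=\infty$. Let $0\le x\le\ell$, $0\le\Delta\le1-x$ and $v=1-x-\Delta$. If $h_{n-1}(v)<\rho_n(\ell-x)$, then*
$$Z:=\Delta\ell+(1-\Delta)h_{n-1}(v)-\rho_n(\ell-x)\ \ge\ \epsilon\Delta(1-\Delta).$$

*Proof.* Let $\eta_n(s)=s-h_n(s)$, a convex function with $\eta_n(0)=\eta_n'(0)=0$. For $3\le n<\infty$ and $s\in[0,1]$,
$$-\eta_n'''(s)\ge\frac{n-2}{n}\Bigl(1-\frac1n\Bigr)^{n-2}\ge\frac29.$$
The last step is a direct check for $n\le5$, and for $n\ge6$ the middle term exceeds $2/(3e)$. For $n=\infty$ we have $-\eta_n'''\ge1/e>2/9$. Since $\eta_n(s)=s^2\int_0^1(1-\tau)\eta_n''(s\tau)\,d\tau$, we obtain
$$\eta_n(s)-s^2\eta_n(1)\ge\frac{s^2(1-s)}{27}\qquad(3\le n\le\infty). \tag{4}$$
For $n=2$ the left side is 0. In particular,
$$\ell-R=\eta_K(\ell)\ge\ell^2\eta_K(1)\ge\tfrac8{27}\ell^2,$$
which gives $0<\epsilon\le\ell-R$ for finite $K$.

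We next show that, for every $K$,
$$Z\ge\frac{\ell^2(1-\ell)}{27}. \tag{5}$$
This proves the claim for finite $K$, because $\Delta(1-\Delta)\le1/4$.

Define $s\le\ell-x$ by $h_n(s)=\rho_n(\ell-x)$, and write $h=h_{n-1}(v)$. The hypothesis gives $v<s$ and $h<\ell$. Also $\Delta\ge1-\ell+s-v$. Hence $Z\ge Q(\ell)$, where
$$Q(k)=h+(1-k+s-v)(k-h)-h_n(s).$$
Lemma 1(a) with $m=1$ and $d=s-v$ gives $Q(1)\ge0$. At the other end,
$$Q(s)=\eta_n(s)-v(s-v)-v\,\eta_{n-1}(v).$$
Lemma 1(a), applied with its $m$ and $s$ equal to 1 and $d=1-\tau$, gives $\eta_n(1)\ge\tau(1-\tau)+\tau\eta_{n-1}(\tau)$. Take $\tau=v/s$, multiply by $s^2$, and use $s\,\eta_{n-1}(v/s)\ge\eta_{n-1}(v)$. This yields $Q(s)\ge\eta_n(s)-s^2\eta_n(1)$.

Since $Q$ is a quadratic with leading coefficient $-1$ and $s\le\ell<1$, interpolating between $s$ and 1 gives
$$Q(\ell)\ge(1-\ell)\Bigl[\ell-s+\frac{\eta_n(s)-s^2\eta_n(1)}{1-s}\Bigr].$$
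For $n\ge3$, (4) shows that the bracket is at least $\ell-s+s^2/27\ge\ell^2/27$. For $n=2$, the inequality $h_2(s)\le R$ gives
$$\ell-s\ge\eta_K(\ell)-\frac{s^2}4\ge\Bigl(\frac8{27}-\frac14\Bigr)\ell^2\ge\frac{\ell^2}{27}.$$
This proves (5).

Finally, let $K=\infty$. For fixed $\Delta$,
$$\frac{\partial Z}{\partial x}=e^x\bigl(e^{-\ell}-(1-\Delta)e^{\Delta-1}\bigr)\ge0.$$
At $x=0$ and $\Delta=1-y$, the quantity $Z$ is the numerator in the definition of $\epsilon_\infty$. So $Z\ge\epsilon_\infty\Delta(1-\Delta)$. That numerator satisfies (5) if $h_\infty(y)<R$, and is at least $(1-y)(\ell-R)$ otherwise. Hence $\epsilon_\infty>0$. ∎

*Proof of Theorem 2.* Both potentials start at 0. We have $f^{\rm con}\le\bar x-Ca$ and $f^{\rm rob}\le\bar x-Ro$, so keeping them nonnegative gives the two guarantees. By Lemma 4, it remains to verify (2) for $f=f^{\rm con}$ and $g=f^{\rm rob}$. Take
$$z_1=0,\qquad z_2=z=\frac{\mu}{A+\mu},\qquad\kappa=1-z,$$
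and write $o,d$ for $o_2,d_2$.

*Case 1: $a=u=0$.* The right side of (2) is $(A+\mu)F_n^\ell(x,zo)$. The left side is $(A+\mu)F^\ell_{n-1}(x+zd,zo+zd)$. Apply Lemma 1(b).

*Case 2: $a=1$.* Since $\bar x-R=F_n(x,1)$, the right side is $(1+\mu)F_n\bigl(x,\frac{1+\mu o}{1+\mu}\bigr)+R-C$. The second argument grows by $\mu d/(1+\mu)\le zd$, so Lemma 1(b) applies again.

*Case 3: $u=1$.* Put $\Delta=\kappa+zd$, $m=1-zo$ and $s=(\ell-x)^+$. Then $x'=x+\Delta$ and $m-\Delta=z(1-o-d)\ge0$. Divide (2) by $A+\mu$, and use $1/(A+\mu)=\kappa(1+\epsilon)$. The inequality becomes
$$\bar x'-R+(m-\Delta)\rho_{n-1}(1-\bar x')-\kappa\bigl[1-\ell+\epsilon(1-\bar x')\bigr]\ \ge\ \min\{x,\ell\}-R+m\rho_n(s).$$
If $x'\ge1$, the left side is at least $\ell-R$ and the right side is at most $\ell-R$. Otherwise, since $\kappa\le\Delta$ and $1-x'\le1-\Delta$, it suffices to show
$$\Delta\bigl[\ell-\epsilon(1-\Delta)\bigr]+(m-\Delta)\rho_{n-1}(1-x')\ge m\rho_n(s).$$
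Both sides are affine in $m\in[\Delta,1]$, so we check the two endpoints.

At $m=\Delta$, the inequality holds because $\ell-\epsilon\ge R$. The same reason works at $m=1$ if $\rho_{n-1}(1-x')\ge\rho_n(s)$. In the remaining case, $n\ge2$, $x<\ell$, and $\rho_{n-1}(1-x')=h_{n-1}(1-x')$. The inequality at $m=1$ is then Claim 1. ∎

**Corollary 1.** *As $\delta\to0$,*
$$C_\infty^*(1-1/e-\delta)\ge1-1/e+\sqrt{2\delta/e^3}-O(\delta).$$

*Proof.* Here $1-\ell=\ln(1+e\delta)\le e\delta$. With $\Delta=1-y$, the numerator in $\epsilon_\infty$ equals
$$\delta+\frac{1-(1-\Delta)e^\Delta}{e}-\Delta(1-\ell)\ \ge\ \delta+\frac{\Delta^2}{2e}-e\delta\Delta\ \ge\ \Delta\bigl(\sqrt{2\delta/e}-e\delta\bigr).$$
So $\epsilon_\infty\ge\sqrt{2\delta/e}-e\delta$ for small $\delta$. Also $\ell-R=1/e-O(\delta)$. Apply Theorem 2. ∎

### 7.2 The Optimal Loss at Small Robustness

**Theorem 3.** *Uniformly over $2\le K\le\infty$, as $R\to0$,*
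$$\frac{R^2}{4}\le1-C_K^*(R)\le\frac{R^2}4+O(R^{5/2}).$$
*The upper bound on the loss is attained by Algorithm 2 with the potentials (8).*

The first inequality follows from the two-stage bound $1-C\ge(1-\sqrt{1-R})^2$ of Jin and Ma (2022), by adding empty stages. For the second, we place a third potential between the robustness and consistency potentials. None of the three depends on $n$.

For $\beta>0$ and $k\in(0,1]$, let
$$\sigma^{\beta,k}(x)=\beta\,h_\infty\Bigl(\frac{(k-x)^+}{\beta}\Bigr),\qquad H^{\beta,k}(x,o)=\min\{x,k\}-\sigma^{\beta,k}(0)+(1-o)\sigma^{\beta,k}(x).$$
The function $H=H^{\beta,k}$ is concave and nondecreasing in $x$, and
$$\min\{x,k\}-\sigma^{\beta,k}(0)\le H(x,o)\le\min\{x,\ k-\sigma^{\beta,k}(0)\}. \tag{6}$$
The proof of Lemma 1(b), with $s=(k-x)^+/\beta$, gives $H(x+\beta d,o+d)\ge H(x,o)$. Now $\min\{x,k\}$ differs from $H(x,1)$ by a constant, and $H$ is affine in $o$. So for $\alpha\ge0$ and $\nu>0$,
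$$\alpha\min\{x,k\}+\nu H(x,o)\ \text{ does not decrease if $o$ grows by $d$ and $x$ by at least }\frac{\beta\nu d}{\alpha+\nu}. \tag{7}$$

*Proof of Theorem 3.* Define $B$ by $B\,h_\infty(1/B)=R$, and put
$$\beta=R^{3/2},\qquad\omega=1-R-B-\beta,\qquad\lambda=\frac{(B+\beta)^2}{4\omega B}.$$
Define $c$ by $\beta\,h_\infty(c/\beta)=\lambda R$, and let $C=1-c$. As $R\to0$, we have
$$B=R+O(R^2),\qquad\lambda=\tfrac R4\bigl(1+O(\sqrt R)\bigr),\qquad\lambda R/\beta=O(\sqrt R).$$
So for small $R$ these parameters are well defined, $c=R^2/4+O(R^{5/2})$, and $e^{-c/\beta}\ge\lambda$. Use the potentials
$$\begin{aligned}f^{\rm con}(x,0,o)&=\min\{x,c\},&\quad f^{\rm con}(x,1,o)&=\bar x-C,\\ f^{\rm mid}(x,0,o)&=\lambda\bar x+H^{\beta,c}(x,o),&\quad f^{\rm mid}(x,1,o)&=\bar x-C+\lambda(\bar x-R),\\ f^{\rm rob}(x,a,o)&=H^{B,1}(x,o).\end{aligned}\tag{8}$$
All three start at 0. As before, keeping the first and third nonnegative gives consistency and robustness.

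*Step 1: $f^{\rm mid}\le f^{\rm con}+\lambda f^{\rm rob}$.* For $a=1$ this follows from (6). For $a=0$ it reduces to $\sigma^{\beta,c}\le\lambda\sigma^{B,1}$. Both sides equal $\lambda R$ at $x=0$. On $[0,c]$, the left side has slope at most $-e^{-c/\beta}\le-\lambda$, and the right side has slope at least $-\lambda$. Beyond $c$, the left side vanishes.

*Step 2: the effect of flagging.* Suppose $u=1$, so that $x'\ge x+\kappa$. If $x+\kappa\ge1$, then by (6) none of the three functions decreases. Otherwise, again by (6), the functions $f^{\rm con}$, $f^{\rm mid}$ and $f^{\rm rob}$ change by at least
$$\kappa-C,\qquad\kappa-C+\lambda(\kappa-R),\qquad\kappa-R,$$
respectively. The choices below all satisfy $\kappa-R\ge\omega$.

*Step 3: $f^{\rm mid}$ and $f^{\rm con}$ are compatible.* Take $z_1=\beta/(1+\mu)$, $z_2=0$ and $\kappa=1-z_1$. For $a=u=0$, inequality (2) follows from (7). For $a=1$, it follows from monotonicity. For $u=1$, it follows from Step 2 and
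$$(1+\mu)(\kappa-C)+\lambda(\kappa-R)\ge-\beta+\lambda\omega=-\beta+\frac{(B+\beta)^2}{4B}\ge0.$$

*Step 4: $f^{\rm mid}$ and $f^{\rm rob}$ are compatible.* Take $z_1=\beta$, $z_2=B\mu/(\lambda+\mu)$ and $\kappa=1-z_1-z_2$. For $u=0$, apply (7) separately to $H^{\beta,c}$ and to $\lambda\bar x+\mu H^{B,1}$. For $u=1$, use Step 2 and
$$\kappa-C+(\lambda+\mu)(\kappa-R)\ge-\beta-B+\frac{B\lambda}{\lambda+\mu}+(\lambda+\mu)\omega\ge-\beta-B+2\sqrt{B\lambda\omega}=0.$$

*Step 5: all three potentials can be kept nonnegative.* Write $\Phi^{\rm con},\Phi^{\rm mid},\Phi^{\rm rob}$ for their values after the current stage. By Lemma 4, some $y^0$ has $\Phi^{\rm con},\Phi^{\rm mid}\ge0$, and some $y^1$ has $\Phi^{\rm mid},\Phi^{\rm rob}\ge0$.

If $\Phi^{\rm rob}(y^0)\ge0$, take $y^0$. Otherwise take a point on the segment from $y^0$ to $y^1$ at which $\Phi^{\rm rob}=0$. There $\Phi^{\rm mid}\ge0$ by concavity. Since $f^{\rm con}$ does not depend on $o$, Step 1 gives $\Phi^{\rm con}\ge\Phi^{\rm mid}-\lambda\Phi^{\rm rob}\ge0$. ∎

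## 8. Upper Bounds on the Tradeoff

By Theorem 1, every prediction gives an upper bound on $C_K^*(R)$.

**The hardness instance.** We combine the two-node instance of Jin and Ma with a nested instance. Fix an integer $1\le m<K$, a rational $q\in[0,1)$, and reals $0\le c<z<1$.

There are $N$ *heavy* nodes of weight 1. They form a uniformly random chain $U_1\supseteq\dots\supseteq U_{m+1}$ with $|U_t|=Nq^{t-1}$, where $N$ is chosen to make these sizes integers. For a heavy node, let $T$ be the last index $t$ with the node in $U_t$. Put
$$X=z(1-q)T\quad\text{if }T\le m,\qquad X=1\quad\text{if }T=m+1.$$
Call the node *early* if $X\le c$, and *late* otherwise.

Stage $t\le m$ brings $d_t=N(1-q)q^{t-1}$ demand nodes. They are adjacent to $U_t$ and to $d_t$ new *light* nodes, whose weight $w_t$ is chosen in the proof. Stage $m+1$ brings one private demand node for each late heavy node.

**Theorem 4.** *Let $\phi(x)=F_{K-m}(x,0)$. If $C_K^*(R)\ge1-c$, then*
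$$\phi(1-z)\,\mathbb E[\min\{X,c\}]\ge(z-c)\bigl(R-\mathbb E[X]\bigr).$$

*Proof.* One policy fills all light nodes and all late nodes. So some safe policy earns, in expectation, at least $1-c$ times their total weight. Let $x$ be its loads after stage $m$. Then
$$\mathbb E\Bigl[\sum_{\rm light}w_j(\bar x_j-1+c)+\sum_{\rm early}x_j+\sum_{\rm late}c\Bigr]\ge0. \tag{9}$$
Apply safety after stage $m$ to the hindsight allocation that sends batch $t$ to $U_t\setminus U_{t+1}$. This gives
$$\sum_{\rm light}w_j\phi(x_j)+\sum_{T_j\le m}(x_j-R)+\sum_{T_j>m}(1-R)\ge0. \tag{10}$$
The function $\phi$ is concave with $\phi(0)=0$ and $\phi(1)=1-R$, so $\mu=(z-c)/\phi(1-z)$ is positive. Add $\mu$ times the expectation of (10) to (9).

In this sum, the load of a heavy node has coefficient $\chi(T)=\mathbf 1[T\le m]\,(\mu+\mathbf 1[X\le c])$. At stage $t$, the rest of the chain is uniformly random. So each unit of load placed on $U_t$ in that stage contributes $p_t=\mathbb E[\chi(T)\mid T\ge t]>0$.

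A light node of stage $t$ contributes $w_t\Gamma(x_j)$, where $\Gamma(x)=\bar x-1+c+\mu\phi(x)$. This function is concave and vanishes at $1-z$. Let $\gamma\ge1$ be a supergradient there, and choose $w_t=p_t/\gamma$. The contribution is then at most $p_t(x_j-1+z)$.

Stage $t$ places total load at most $d_t$, so its light nodes and heavy loads together contribute at most $p_tzd_t$. Summing over the stages gives
$$\sum_{t\le m}p_tzd_t=Nz(1-q)\,\mathbb E[T\chi(T)]=N\,\mathbb E[X\chi(T)].$$
Adding the constant terms of the heavy nodes yields $\mathbb E[\min\{X,c\}+\mu(X-R)]\ge0$, which is the claim. ∎

**Corollary 2.**

(a) *If $K\ge3$ and $0<R\le R_K$, then $C_K^*(R)<2\sqrt{1-R}-(1-R)$.*

(b) *If $C_\infty^*(R)\ge1-c$, then for every $z\in(c,1)$,*
$$\bigl(1-z-R+\min\{R,1-e^{-z}\}\bigr)\,z\,(1-e^{-c/z})\ \ge\ (z-c)\bigl(R-z(1-e^{-1/z})\bigr).$$

*Proof.* (a) Take $m=1$, $q=0$, $z=1-\sqrt{1-R}$ and $c=z^2$, so that $X=z$. Then $(z-c)(R-z)=c(1-R)$. However, $\phi(1-z)\le1-R-z+h_{K-1}(z)<1-R$. So the inequality of Theorem 4 fails, and $C_K^*(R)<1-c$.

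(b) Let $q\to1$ with $m=\lfloor1/(z(1-q))\rfloor$. Then $X$ converges in distribution to $\min\{1,zE\}$, where $E$ is a standard exponential variable. ∎

The upper bounds in the table follow because (b) fails at $(c,z)=(0.029,0.17)$, $(0.107,0.35)$, $(0.208,0.55)$ and $(0.27,0.75)$, for the four values of $R$ respectively.

Finally, the strict improvement of Theorem 2 cannot extend to $R=R_K$ when $K$ is finite.

**Proposition 2.** *For finite $K$, we have $C_K^*(R_K)=R_K$.*

*Proof.* Robustness implies consistency at the same level, so only the upper bound is needed. Let $q=1-1/K$ and $N=K^K$. Fix nested sets $U_1\supset\dots\supset U_K$ of unit-weight nodes with $|U_t|=Nq^{t-1}$. Stage $t<K$ brings $|U_t|/K$ demand nodes adjacent to $U_t$, and stage $K$ brings $|U_K|$ demand nodes adjacent to $U_K$. Use this instance as a point prediction, so that $V=N$.

We show by induction that a safe policy has load exactly $t/K$ on all of $U_t$ after each stage $t<K$. By the induction hypothesis, the average load on $U_t$ is at most $t/K$. In hindsight, send each batch $s<t$ to $U_s\setminus U_{s+1}$, and send batch $t$ to the least loaded nodes of $U_t$. Since $h_{K-t}$ is concave and strictly increasing with slope at most 1, we get
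$$\Psi_t\le N(1-q^t)-NR_K+Nq^t\,h_{K-t}(1-t/K)=0.$$
Equality requires all loads on $U_t$ to equal $t/K$, which completes the induction.

The final value is therefore at most $N(1-q^{K-1})+|U_K|/K=NR_K$. ∎
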